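\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\hocore}{\textsf{HOcore}}
\newcommand{\bnf}{::=}
\newcommand{\eqdef}{\triangleq}
\newcommand{\nil}{\mathbf{0}}
\newcommand{\out}[2]{\overline{#1}\langle #2\rangle}
\newcommand{\trans}[1]{\xrightarrow{#1}}
\newcommand{\tr}[1]{\llbracket #1\rrbracket}
\newcommand{\sub}[2]{\{#1/#2\}}
\newcommand{\num}[1]{\ulcorner #1\urcorner}
\newcommand{\fl}[1]{\mathsf{#1}}
\newcommand{\pr}[1]{\mathit{#1}}
\newcommand{\cons}{\mathbin{::}}
\newcommand{\tp}{\mathit{tp}}
\newcommand{\mLam}{\underline{\Lambda}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\code}{\mathrm{code}}
\newcommand{\val}{\mathrm{val}}
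\newcommand{\App}{\mathrm{App}}
\newcommand{\rel}{\mathrel{\mathcal R}}
\newcommand{\nf}{\approx_{\mathsf{nf}}}
\newcommand{\ab}{\approx_{\mathsf{app}}}
\newcommand{\ctx}{\approx_{\mathsf{ctx}}}
\newcommand{\Enf}{\mathcal E_{\mathsf{nf}}}
\newcommand{\Eab}{\mathcal E_{\mathsf{app}}}
\newcommand{\Ectx}{\mathcal E_{\mathsf{ctx}}}
\newcommand{\conv}{{\Downarrow}}

\title{Full Abstraction for $\lambda$-Calculi in \hocore\\
through Tail Calls and Combinators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Biernacka, Biernacki, Lenglet, Polesiuk, Pous, and Schmitt proved that
the call-by-name and call-by-value $\lambda$-calculi and the
call-by-name $\lambda\mu$-calculus have fully abstract encodings in
\hocore, for normal-form bisimilarity, applicative bisimilarity, and
contextual equivalence. We give a short, self-contained proof of all
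nine cases. Our encodings lie in a fragment of \hocore{} made of tail
calls and guarded sums, on which barbed equivalence is trace
equivalence. Test terms are assembled from combinators, so no
environment machine is needed. Two hidden names suffice in every case.
\end{abstract}

\section{Introduction}

In \hocore~\cite{LPSS11}, messages carry processes and all channels are
global: a process can neither create a name nor keep one private.
Biernacka et al.~\cite{BBLPPS24} showed that this calculus nevertheless
reflects the equational theory of functions exactly. They consider
three languages, namely the call-by-name and call-by-value
$\lambda$-calculi and the call-by-name $\lambda\mu$-calculus, and three
equivalences, namely normal-form bisimilarity, applicative
bisimilarity, and contextual equivalence. For each language and each
equivalence, they obtain an encoding $\mathcal E$ and a finite set $H$
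of hidden names such that
\[
  t \text{ and } s \text{ are equivalent}
  \quad\text{iff}\quad
  \mathcal E(t) \text{ and } \mathcal E(s)
  \text{ are barbed equivalent with respect to } H.
\]
The encodings are \emph{weakly compositional}: $\mathcal E(t)$ is a
compositional translation of $t$ placed in a fixed process.

Their proof builds the equivalence into an abstract machine that
reports its progress with flags, and then programs this machine in
\hocore. Each such program has its own message formats, and its
determinism and faithfulness require an analysis of its intermediate
states. The applicative and contextual machines must also construct
arbitrary test terms. Since a running process cannot put a binder
around a message it has received, these machines use de Bruijn indices
and environments. They count the binders still missing, compute maxima
of these counts, and, for $\lambda\mu$, reverse lists of stacks.

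We prove the same theorem with different and much smaller encodings
(Theorems~\ref{th:nf-cbn}, \ref{th:nf-cbv}, \ref{th:app},
and~\ref{th:ctx}). They are weakly compositional too. In addition, they
all hide the same two names, and those for normal-form bisimilarity do
not depend on a bound on the free variables of the terms compared.

\paragraph*{The simplifications}
First, a program in continuation-passing style (CPS) has only one
pending call, so two global channels are enough to pass its arguments.
Such programs, extended with guarded sums, form a fragment of \hocore.
We show once that barbed equivalence on this fragment is trace
equivalence. This is the only proof in which we examine communications;
the remaining ones calculate with $\beta$-conversion. Second, a test
matters only up to conversion, so it can be built from a few
combinators by application, without any binder. In $\lambda\mu$,
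choosing all the arguments before the run also removes the need to
remember earlier rounds. Third, normal-form bisimilarity is unchanged
if its fresh variables are replaced with arbitrary ones. The generator
that chooses combinators can thus choose variables as well, and no
counter is needed.

\paragraph*{Related work}
The closest work is~\cite{BBLPPS24}. From it we take the idea of
internalizing an equivalence with flagged choices, the encoding of
choice, and the exploration of a stack with two flags. It also contains
a two-name encoding of plain evaluation, and it suggests that machines
could be translated uniformly. Our Theorem~\ref{th:traces} replaces its
machine-by-machine correspondence proofs, and is an instance of
Engelfriet's principle that traces suffice for determinate
systems~\cite{Eng85}.

Factoring process encodings through CPS is an idea of
Sangiorgi~\cite{San99} and Thielecke~\cite{Thi97}, whose targets have
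name restriction. We use Plotkin's CPS translations~\cite{Plo75}, with
the variable clause of Hatcliff and Danvy~\cite{HD97} and the usual
clause for $\mu$~\cite{dG94a}. The relation in the proof of
Lemma~\ref{lem:conv} is modeled on Kashima's proof of
standardization~\cite{Kas00}. Bracket abstraction is
classical~\cite{CF58}, as is the passage between $\mu$ and control
constants~\cite{Par92,dG94b}. Our observers for open terms are in the
spirit of Sangiorgi's non-deterministic operators~\cite{San92} and of
operational game semantics~\cite{LS14}. We reprove what we need from
these works.

\paragraph*{Outline}
Section~\ref{sec:hocore} recalls \hocore, and Section~\ref{sec:tail}
studies its fragment of tail calls. Section~\ref{sec:machines}
translates the three languages into this fragment.
Section~\ref{sec:nf} treats normal-form bisimilarity, and
Section~\ref{sec:app} applicative bisimilarity and contextual
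equivalence. We conclude in Section~\ref{sec:conclusion}.

\section{The Calculus \hocore}
\label{sec:hocore}

\paragraph*{Syntax and semantics}
Processes are given by the following grammar, where $a$ is a channel
name and $x$ a process variable.
\[
  P,Q \bnf a(x).P \mid \out aP \mid P\parallel Q \mid x \mid \nil
\]
We work up to renaming of bound variables and the commutative monoid
laws for $\parallel$ and $\nil$, and we write $\_$ for an unused bound
variable. An output $\out aQ$ can send $Q$ on $a$ and disappear. An
input $a(x).P$ can receive any $Q$ on $a$ and become $P\sub Qx$. These
actions may occur under parallel composition, and together they give
the internal step
\[
  \out aQ\parallel a(x).P\parallel R \trans\tau P\sub Qx\parallel R .
\]
We write $\Rightarrow$ for a sequence of zero or more internal steps.

\paragraph*{Barbed equivalence}
Throughout the paper, the set of hidden names is $H=\{a,b\}$, for two
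fixed names $a$ and $b$. The other names, ranged over by $\varphi$, are
called \emph{flags}. A process has the barb $\varphi$ if it can
immediately receive on $\varphi$, and the barb $\overline\varphi$ if it
can immediately send on $\varphi$.

\begin{defi}
Barbed equivalence $\approx$ is the largest symmetric relation $\rel$
such that, whenever $P\rel Q$:
\begin{itemize}
\item for each barb of $P$, there is $Q'$ with that barb such that
  $Q\Rightarrow Q'$;
\item $P\parallel R\rel Q\parallel R$ for each $R$ in which no name of
  $H$ occurs;
\item if $P\trans\tau P'$, then $Q\Rightarrow Q'$ and $P'\rel Q'$ for
  some $Q'$.
\end{itemize}
\end{defi}

\section{Tail Calls in \hocore}
\label{sec:tail}

\subsection{Definition of the Fragment}

We single out two classes of processes, \emph{values} and
\emph{commands}.
\[
  V,U,K \bnf x \mid \Lambda(x,y).c
  \qquad\qquad
  c,d \bnf V(U,U') \mid \varphi_1.c_1+\dots+\varphi_n.c_n
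\]
The flags of a sum are pairwise distinct, and the empty sum is $\nil$.
The other constructs are abbreviations, which commute with
substitution.
\begin{align*}
  \Lambda(x,y).c &\eqdef a(x).b(y).c\\
  V(U,U') &\eqdef V\parallel\out aU\parallel\out b{U'}\\
  \varphi_1.c_1+\dots+\varphi_n.c_n &\eqdef
    \out a{\varphi_1(\_).c_1}\parallel\dots\parallel
    \out a{\varphi_n(\_).c_n}\parallel
    a(x).\underbrace{a(\_).\cdots.a(\_)}_{n-1}.x
\end{align*}
For unary functions, we let $\bullet\eqdef\Lambda(x,y).\nil$,
$\Lambda x.c\eqdef\Lambda(x,\_).c$, and $V(U)\eqdef V(U,\bullet)$.
Commands have two kinds of steps, both taken at the root.
\[
  (\Lambda(x,y).c)(U,U')\to c\sub{U,U'}{x,y}
  \qquad\qquad
  \varphi_1.c_1+\dots+\varphi_n.c_n\trans{\varphi_i}c_i
\]
A closed command either takes $\to$-steps forever or reaches a unique
sum. Its set of \emph{traces} $\Tr(c)$ consists of the finite words of
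flags that it can perform, with $\to$-steps ignored. This set is closed
under prefixes and contains the empty word $\varepsilon$.

\subsection{Traces and Barbed Equivalence}

\begin{thm}
\label{th:traces}
For closed commands $c$ and $d$, we have $c\approx d$ iff
$\Tr(c)=\Tr(d)$.
\end{thm}

\begin{proof}
We list the internal and public transitions of a closed command seen as
a process. A call takes two deterministic internal steps, on $a$ and
then on $b$, to its $\to$-reduct. A sum takes one internal step that
commits it to any one of its summands $\varphi.c'$. It then discards
the other messages, in some order, and becomes $\varphi(\_).c'$.
Finally, this process receives on $\varphi$ and becomes $c'$, whatever
the message. There are no other such transitions.

Call \emph{states} the closed commands and the intermediate processes
just described. A state never sends on a flag. We extend $\Tr$ to
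states by recording their inputs on flags. The list above gives two
properties of a state $P$.
\begin{enumerate}
\item[(i)] If $\varphi\in\Tr(P)$, there is a unique process $P_\varphi$
  such that $P\Rightarrow\varphi(\_).P_\varphi$. It is a state, and
  $\Tr(P_\varphi)=\{w\mid\varphi w\in\Tr(P)\}$.
\item[(ii)] If $P\trans\tau P'$, then either $\Tr(P')=\Tr(P)$, or
  $\Tr(P')=\Tr(\varphi(\_).P_\varphi)$ for some $\varphi\in\Tr(P)$.
\end{enumerate}

For the ``if'' direction, relate $P\parallel R$ to $Q\parallel R$
whenever $P$ and $Q$ are states with the same traces and $R$ contains
no hidden name. This relation is symmetric and closed under parallel
composition with such processes. Barbs and steps of $R$ alone are
matched by $R$. For each $\varphi\in\Tr(P)$, (i) gives
$Q\Rightarrow\varphi(\_).Q_\varphi$ with
$\Tr(P_\varphi)=\Tr(Q_\varphi)$. This reduction matches a barb
$\varphi$ of $P$. It also matches a step of $P$ of the second kind
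in~(ii), while a step of the first kind is matched by not moving.
Lastly, a communication between $P$ and $R$ requires
$P=\varphi(\_).P_\varphi$ and leads to $P_\varphi\parallel R'$, where
$R'$ contains no hidden name. It is matched by
$Q\parallel R\Rightarrow Q_\varphi\parallel R'$.

For the ``only if'' direction, we show by induction on $w$ that if
$P\approx Q$ are states and $w\in\Tr(P)$, then $w\in\Tr(Q)$. Let
$w=\varphi w'$. As $P\parallel\out\varphi\nil\Rightarrow P_\varphi$,
there is $Q'\approx P_\varphi$ with
$Q\parallel\out\varphi\nil\Rightarrow Q'$. No reduct of $P_\varphi$ has
the barb $\overline\varphi$, so $Q'$ does not have it. The message has
therefore been consumed: $Q'$ is a state, reached from $Q$ by internal
steps and one input on $\varphi$. By induction $w'\in\Tr(Q')$, and so
$w\in\Tr(Q)$.
\end{proof}

\subsection{Conversion}

\emph{Conversion} $\equiv$ is the congruence on possibly open values
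and commands generated by $\to$. To keep track of divergence, we allow
some abstractions to be \emph{marked}, written $\mLam$; the mark does
not change the process. A step is marked if the abstraction it calls is
marked. We write $\equiv_0$ for the congruence generated by unmarked
steps, and $\|c\|\in\mathbb N\cup\{\infty\}$ for the number of marked
steps in the maximal $\to$-sequence from $c$. Both congruences are
stable under substitution of values.

\begin{lem}
\label{lem:conv}
Let $c$ and $d$ be closed. If $c\equiv d$, then $\Tr(c)=\Tr(d)$. If
$c\equiv_0d$, then $\|c\|=\|d\|$.
\end{lem}

\begin{proof}
Free variables in the middle of a conversion can be replaced with
$\bullet$, so we may assume that $d$ comes from $c$ by one step at some
position. Let $\sqsupseteq$ be the least relation on values and on
commands that relates each variable to itself, is preserved by each
constructor (with the same marks and flags), and satisfies the rule
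\[
  \text{if } c_1\to c_2 \text{ and } c_2\sqsupseteq c_3,
  \text{ then } c_1\sqsupseteq c_3 .
\]
For the second claim, we restrict this rule to unmarked steps. The
relation is reflexive, and $c\sqsupseteq d$. By induction on
derivations, it is preserved when related values are substituted on its
two sides.

Now take any closed $c\sqsupseteq d$. After finitely many steps
supplied by the rule, $c$ has the same root constructor as $d$, with
related components. If $d$ is a sum, then $c$ has reached a sum with
the same flags and related summands. If $d$ is a call, then $c$ has
reached a call whose head has the same mark. Both calls take a step,
and the results are related by the substitution property. Repeating
this, either both commands run forever or they reach related sums.
Equality of traces follows by induction on their length. If the rule
supplies only unmarked steps, the marked steps of the two runs are in
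bijection.
\end{proof}

\subsection{Recursion, Generators, and Flag Machines}

We may define closed values by a finite system of equations
$X_i(u)=c_i$, in the sense that there are values satisfying
$X_i\equiv\Lambda u.c_i$. For a single equation $X(u)=c$, take
\[
  W\eqdef\Lambda(w,u).c\sub{\Lambda u.w(w,u)}{X}
  \qquad\text{and}\qquad X\eqdef\Lambda u.W(W,u).
\]
One step under $\Lambda u$ gives the equation. This also works if $c$
has other free variables, so a system is solved by eliminating its
unknowns one at a time.

Given a possibly infinite family of non-empty words $w_j$ and closed
commands $c_j$, we write
\[
  c\rhd\textstyle\sum_j w_j\cdot c_j
\]
if $\Tr(c)$ consists of $\varepsilon$ and the prefixes of the words
$w_jw$ with $w\in\Tr(c_j)$. By Lemma~\ref{lem:conv}, the commands in
such a statement may be replaced with convertible ones. These
statements also compose: if in addition
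$c_j\rhd\sum_lw_{jl}\cdot c_{jl}$ for each $j$, with non-empty
families, then $c\rhd\sum_{j,l}w_jw_{jl}\cdot c_{jl}$.

A \emph{generator} chooses a finite tree and announces it. Let $G$ be a
finite set of flags with arities, at least one of which is $0$. For
each $\varphi\in G$ of arity $r$, let $V_\varphi$ be a value with free
variables among $x_1,\dots,x_r$. A tree $T=\varphi(T_1,\dots,T_r)$ has
a code and a value:
\[
  \code(T)\eqdef\varphi\,\code(T_1)\cdots\code(T_r)
  \qquad
  \val(T)\eqdef V_\varphi\sub{\val(T_1),\dots,\val(T_r)}{x_1,\dots,x_r}.
\]
This is Polish notation, so no code is a prefix of another. The
generator for $G$ is defined by
\[
  \pr{Gen}(k)=\textstyle\sum_{\varphi\in G}
  \varphi.\pr{Gen}(\Lambda x_1.\cdots\pr{Gen}(\Lambda x_r.k(V_\varphi))\cdots),
\]
where the summand for a flag of arity $0$ is $\varphi.k(V_\varphi)$.

\begin{lem}
\label{lem:gen}
For every closed $K$, we have
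$\pr{Gen}(K)\rhd\sum_T\code(T)\cdot K(\val(T))$.
\end{lem}

\begin{proof}
By induction on $T$, for all $K$, the traces of $\pr{Gen}(K)$ that
extend $\code(T)$ are the words $\code(T)w$ with
$w\in\Tr(K(\val(T)))$. Indeed, after the root flag, the $r$ nested
calls perform the codes of the subtrees in turn and bind the $x_i$ to
their values. It remains to see that every trace is a prefix or an
extension of a code. We argue by induction on its length, for all $K$.
After the first flag, the induction hypothesis applies to each nested
call in turn. Either the trace runs out, and we complete it to a code
with leaves, or it contains the codes of $r$ subtrees.
\end{proof}

A \emph{flag machine} is a deterministic labeled transition system
whose labels are non-empty words of flags, none a proper prefix of
another. We write $\sim$ for its ordinary strong bisimilarity. An
\emph{implementation} assigns to each position $p$ of the machine a
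closed command $\widehat p$ such that
$\widehat p\rhd\sum_{p\trans l p'}l\cdot\widehat{p'}$.

\begin{lem}
\label{lem:machine}
In an implemented flag machine, $p\sim q$ iff
$\widehat p\approx\widehat q$.
\end{lem}

\begin{proof}
By Theorem~\ref{th:traces}, we may compare traces. Since distinct
labels are incomparable, $p$ has a transition $p\trans lp'$ iff
$l\in\Tr(\widehat p)$, and then
$\Tr(\widehat{p'})=\{w\mid lw\in\Tr(\widehat p)\}$. Equality of traces
is thus a bisimulation. Conversely, let $p\sim q$. A non-empty trace of
$\widehat p$ is a prefix of a label $l$ with $p\trans lp'$, or is $l$
followed by a shorter trace of $\widehat{p'}$. As $q\trans lq'$ with
$p'\sim q'$, it is a trace of $\widehat q$ by induction on its length.
\end{proof}

\section{Encoding the Abstract Machines}
\label{sec:machines}

\subsection{Definition of the Machines}

A configuration $C=t\star\pi$ pairs a term with a stack. In all three
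languages we write $\tp$ for the empty, or toplevel, stack.

\paragraph*{Call by name}
The $\lambda\mu$-calculus has \emph{names} $\alpha,\beta,\gamma,\delta$,
one of which is $\tp$. It is evaluated by an extension of the Krivine
machine.
\[
  t,s,u\bnf x\mid\lambda x.t\mid t\,s\mid\mu\alpha.[\beta]t
  \qquad\qquad \pi\bnf\alpha\mid t\cons\pi
\]
\begin{align*}
  t\,s\star\pi&\mapsto t\star s\cons\pi \tag{\textsc{Push}}\\
  \lambda x.t\star s\cons\pi&\mapsto t\sub sx\star\pi \tag{\textsc{Beta}}\\
  \mu\alpha.[\beta]t\star\pi&\mapsto t\sub\pi\alpha\star\beta\sub\pi\alpha
    \tag{\textsc{Capture}}
\end{align*}
For $\pi=s_1\cons\cdots\cons s_n\cons\gamma$, the structural
substitution $t\sub\pi\alpha$ replaces each $[\alpha]u$ in $t$ with
$[\gamma](u\sub\pi\alpha\,s_1\cdots s_n)$. The stack
$\beta\sub\pi\alpha$ is $\pi$ if $\beta=\alpha$, and $\beta$ otherwise.
The final configurations are $\lambda x.t\star\beta$ and $f\star\pi$,
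where $f$ (like $g$ below) denotes a free variable. The call-by-name
$\lambda$-calculus is the fragment without $\mu$.

\paragraph*{Call by value}
Terms have no $\mu$, and $v$ ranges over source values, that is,
variables and $\lambda$-abstractions. We use the CK machine with its
two modes merged, which only removes the step that switches between
them. Stacks are
$\pi\bnf\tp\mid(\square\,t)\cons\pi\mid(v\,\square)\cons\pi$.
\begin{align*}
  t\,s\star\pi&\mapsto t\star(\square\,s)\cons\pi \tag{\textsc{Fun}}\\
  v\star(\square\,s)\cons\pi&\mapsto s\star(v\,\square)\cons\pi
    \tag{\textsc{Arg}}\\
  v\star((\lambda x.t)\,\square)\cons\pi&\mapsto t\sub vx\star\pi
    \tag{\textsc{Beta}}
\end{align*}
The final configurations are $v\star\tp$ and
$v\star(f\,\square)\cons\pi$.

\subsection{Translation into \hocore}

Source variables and names become distinct process variables, and the
auxiliary variables $k,m,n$ are fresh. Terms and stacks are translated
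to values, and configurations to commands. These clauses are shared by
both strategies:
\[
  \begin{gathered}
  \tr{\lambda x.t}\eqdef\Lambda k.k((\lambda x.t)^\dagger)
  \qquad
  (\lambda x.t)^\dagger\eqdef\mLam(x,k).\tr t(k)
  \qquad
  \tr{t\,s}\eqdef\App(\tr t,\tr s)\\
  \tr\alpha\eqdef\alpha
  \qquad
  \tr{t\star\pi}\eqdef\tr t(\tr\pi).
  \end{gathered}
\]
In call by name, we add
\begin{align*}
  \tr x&\eqdef\Lambda k.x(k)
  &\App(V,U)&\eqdef\Lambda k.V(\Lambda m.m(U,k))\\
  \tr{\mu\alpha.[\beta]t}&\eqdef\Lambda\alpha.\tr t(\beta)
  &\tr{s\cons\pi}&\eqdef\Lambda m.m(\tr s,\tr\pi).
\end{align*}
In call by value, we let $x^\dagger\eqdef x$ and add
\begin{align*}
  \tr x&\eqdef\Lambda k.k(x)
  &\App(V,U)&\eqdef\Lambda k.V(\Lambda m.U(\Lambda n.m(n,k)))\\
  \tr{(v\,\square)\cons\pi}&\eqdef\Lambda n.v^\dagger(n,\tr\pi)
  &\tr{(\square\,s)\cons\pi}&\eqdef\Lambda m.\tr s(\Lambda n.m(n,\tr\pi)).
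\end{align*}
The translation of terms is compositional. Each $\tr t$ is an unmarked
unary abstraction, so
\begin{equation}
\label{eq:eta}
  \Lambda k.\tr t(k)\equiv_0\tr t\qquad\text{if $k$ is not free in $\tr t$.}
\end{equation}

\begin{lem}
\label{lem:op}
If $C\mapsto C'$, then $\tr C\equiv\tr{C'}$. If $C$ diverges, then
$\Tr(\tr C\theta)=\{\varepsilon\}$ for every substitution $\theta$ of
closed values for the free variables of $\tr C$.
\end{lem}

\begin{proof}
The steps \textsc{Push}, \textsc{Fun}, and \textsc{Arg} unfold to
unmarked steps from $\tr C$ to $\tr{C'}$. In particular,
$\tr{u\,s_1\cdots s_n}(\gamma)\equiv_0
\tr u(\tr{s_1\cons\cdots\cons s_n\cons\gamma})$ in call by name. With
this and~\eqref{eq:eta}, induction on $t$ gives
\[
  \tr t\sub{\tr\pi}\alpha\equiv_0\tr{t\sub\pi\alpha}
  \qquad\text{and}\qquad
  \tr t\sub{\tr s}x\equiv_0\tr{t\sub sx}.
\]
In call by value, we have $\tr t\sub{v^\dagger}x=\tr{t\sub vx}$. Hence
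$\tr C\equiv_0\tr{C'}$ for \textsc{Capture} too. For \textsc{Beta}, two
unmarked steps lead from $\tr C$ to $(\lambda x.t)^\dagger(U,\tr\pi)$,
where $U$ is $\tr s$ or $v^\dagger$. One marked step then leads to
$\tr t\sub Ux(\tr\pi)\equiv_0\tr{C'}$. This proves the first claim.

By Lemma~\ref{lem:conv}, it follows that $\|\tr C\theta\|$ is at least
the number of \textsc{Beta} steps in any run from $C$. It is therefore
enough to show that an infinite run has infinitely many of them. In
call by value, \textsc{Fun} and \textsc{Arg} decrease the total size of
the term and of the arguments $s$ in frames $(\square\,s)$. In call by
name, count the $\mu$'s met when descending from the root of the term
through function positions and $\mu$-bodies. Structural substitution
preserves this number, so \textsc{Capture} decreases it, while
\textsc{Push} preserves it and shrinks the term.
\end{proof}

\section{Normal-Form Bisimilarity}
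\label{sec:nf}

\subsection{Definitions}

We recall the definitions used in~\cite{BBLPPS24}, which go back to
Lassen~\cite{Las99,Las05}. A relation on terms relates two call-by-name
stacks if they have the same length, pairwise related elements, and the
same final name.

\begin{defi}
\label{def:nf-cbn}
In call by name, $\nf$ is the largest symmetric relation $\rel$ on
terms such that, for $t\rel s$ and $\alpha$ fresh:
\begin{itemize}
\item if $t\star\alpha\mapsto^*\lambda x.t'\star\beta$, then
  $s\star\alpha\mapsto^*\lambda x.s'\star\beta$ with
  $t'\sub fx\rel s'\sub fx$ for $f$ fresh;
\item if $t\star\alpha\mapsto^*f\star\pi$, then
  $s\star\alpha\mapsto^*f\star\pi'$ with $\pi\rel\pi'$.
\end{itemize}
\end{defi}

For the call-by-name $\lambda$-calculus, $\alpha$ and $\beta$ are both
taken to be $\tp$. A run of a term without $\mu$ produces no $\mu$, and
neither depends on nor changes the name at the bottom of the stack.
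Normal-form bisimilarity of $\lambda$-terms is therefore the
restriction of that of $\lambda\mu$-terms, and we treat the two
together.

\begin{defi}
\label{def:nf-cbv}
In call by value, $\nf$ is the largest symmetric relation $\rel$ on
configurations such that, for $C\rel C'$ and $g$ fresh:
\begin{itemize}
\item if $C\mapsto^*v\star\tp$, then $C'\mapsto^*v'\star\tp$ with
  $g\star(v\,\square)\cons\tp\rel g\star(v'\,\square)\cons\tp$;
\item if $C\mapsto^*v\star(f\,\square)\cons\pi$, then
  $C'\mapsto^*v'\star(f\,\square)\cons\pi'$ with
  $g\star(v\,\square)\cons\tp\rel g\star(v'\,\square)\cons\tp$ and
  $g\star\pi\rel g\star\pi'$.
\end{itemize}
For terms, $t\nf s$ means $t\star\tp\nf s\star\tp$.
\end{defi}

\begin{lem}
\label{lem:fresh}
Both definitions give the same relation if ``fresh'' is replaced with
``arbitrary''.
\end{lem}

\begin{proof}
The modified clauses are stronger, so it suffices to find a relation
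that contains $\nf$ and satisfies them. Take all pairs $(p\rho,q\rho)$
where $p\nf q$ and $\rho$ is a renaming, not necessarily injective, of
free variables and, in call by name, of free names. Renaming commutes
with $\mapsto$ and sends each final configuration to one of the same
kind. The run of a renamed configuration is thus the renamed run. To
check a clause for $(p\rho,q\rho)$ with an arbitrary name or variable,
use the clause for $(p,q)$ with a fresh one, and redefine $\rho$ to
send the fresh one to the given one.
\end{proof}

We number the variables, and separately the names, by $0,1,2,\dots$,
and identify each with its number. Let $\pr{Pick}$ be the generator for
a nullary flag $\fl z$ and a unary flag $\fl s$, with
$V_{\fl z}\eqdef\Lambda u.\fl z.u(\bullet)$ and
$V_{\fl s}\eqdef\Lambda u.\fl s.x_1(u)$. Its trees are the natural
numbers. The number $n$ has the code $\num n\eqdef\fl s^n\fl z$, and we
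call its value $N_n$. By Lemma~\ref{lem:gen} and by induction on $n$,
respectively,
\begin{equation}
\label{eq:pick}
  \pr{Pick}(K)\rhd\textstyle\sum_n\num n\cdot K(N_n)
  \qquad\text{and}\qquad
  N_n(U)\rhd\num n\cdot U(\bullet).
\end{equation}

\subsection{Call by Name}

The positions of our flag machine are the configurations and the
stacks. Its transitions are as follows, for all $f$ and $\gamma$.
\begin{align*}
  C&\trans{\num\beta\,\fl{lam}\,\num f\,\num\gamma}t\sub fx\star\gamma
    &&\text{if } C\mapsto^*\lambda x.t\star\beta\\
  C&\trans{\num f\,\fl{var}}\pi
    &&\text{if } C\mapsto^*f\star\pi\\
  t\cons\pi&\trans{\fl{enter}\,\num\gamma}t\star\gamma\\
  t\cons\pi&\trans{\fl{skip}}\pi\\
  \beta&\trans{\num\beta\,\fl{lam}\,\num f\,\num\gamma}f\cons\gamma
\end{align*}
The last rule reveals the name that ends a stack. Its particular target
is irrelevant, and is the one the implementation happens to produce.

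To implement the machine, we give a behavior to free variables and free
names. We use three abbreviations and three recursive values.
\begin{align*}
  \mathbf v(p)&\eqdef\Lambda k.p(\Lambda\_.\fl{var}.\pr{Walk}(k))
  &\pr{AnyV}(k)&=\pr{Pick}(\Lambda p.k(\mathbf v(p)))\\
  \mathbf n(p)&\eqdef\Lambda m.p(\Lambda\_.\fl{lam}.
     \pr{AnyV}(\Lambda x.\pr{AnyN}(\Lambda k.m(x,k))))
  &\pr{AnyN}(k)&=\pr{Pick}(\Lambda p.k(\mathbf n(p)))\\
  M&\eqdef\Lambda(x,k).(\fl{enter}.\pr{AnyN}(x)+\fl{skip}.\pr{Walk}(k))
  &\pr{Walk}(k)&=k(M)
\end{align*}
Let $\theta$ send each variable $f$ to $\mathbf v(N_f)$ and each name
$\alpha$ to $\mathbf n(N_\alpha)$. We set
\[
  \widehat C\eqdef\tr C\theta
  \qquad\quad
  \widehat\pi\eqdef\pr{Walk}(\tr\pi\theta)
  \qquad\quad
  \Enf(t)\eqdef\widehat{t\cons\tp}.
\]

\begin{thm}
\label{th:nf-cbn}
In the call-by-name $\lambda$- and $\lambda\mu$-calculi, $t\nf s$ iff
$\Enf(t)\approx\Enf(s)$.
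\end{thm}

\begin{proof}
We first check that we have an implementation. By~\eqref{eq:pick},
\begin{align*}
  \pr{AnyV}(K)&\rhd\textstyle\sum_f\num f\cdot K(\theta f)
  &(\theta f)(K)&\rhd\num f\,\fl{var}\cdot\pr{Walk}(K)\\
  \pr{AnyN}(K)&\rhd\textstyle\sum_\gamma\num\gamma\cdot K(\theta\gamma)
  &(\theta\beta)(K)&\rhd\textstyle\sum_{f,\gamma}
     \num\beta\,\fl{lam}\,\num f\,\num\gamma\cdot K(\theta f,\theta\gamma).
\end{align*}
For configurations, we use Lemma~\ref{lem:op}. If $C$ diverges, then
$\widehat C$ has only the empty trace. If
$C\mapsto^*\lambda x.t\star\beta$, then
$\widehat C\equiv(\theta\beta)(K)$ for $K=(\lambda x.t)^\dagger\theta$,
and $K(\theta f,\theta\gamma)\to\tr{t\sub fx\star\gamma}\theta$. If
$C\mapsto^*f\star\pi$, then $\widehat C\equiv(\theta f)(\tr\pi\theta)$.
For stacks, we have
\[
  \widehat{t\cons\pi}\equiv M(\tr t\theta,\tr\pi\theta)
  \equiv\fl{enter}.\pr{AnyN}(\tr t\theta)+\fl{skip}.\widehat\pi
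  \qquad\text{and}\qquad
  \widehat\beta\equiv(\theta\beta)(M),
\]
where $M(\theta f,\theta\gamma)\equiv\widehat{f\cons\gamma}$ because
$\tr f\theta\equiv\theta f$. Each case gives the required transitions.

By Lemma~\ref{lem:machine}, it remains to show that $t\nf s$ iff
$t\cons\tp\sim s\cons\tp$. For the direct implication, take the
identity on positions, the pairs $(t\star\gamma,s\star\gamma)$ with
$t\nf s$, and the pairs $(\pi,\pi')$ with $\pi\nf\pi'$. By
Lemma~\ref{lem:fresh}, they form a bisimulation.

Conversely, let $t\rel s$ mean that $t\star\gamma\sim s\star\gamma$ for
all $\gamma$. Then $\pi\sim\pi'$ implies $\pi\rel\pi'$, by induction on
$\pi$: the labels show whether a stack is a name, and which one, and
otherwise $\fl{enter}$ and $\fl{skip}$ compare the heads and the tails.
Given this, the first two rules of the machine show that $\rel$
satisfies the two clauses of Definition~\ref{def:nf-cbn}. So
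$t\cons\tp\sim s\cons\tp$ implies $t\rel s$, and hence $t\nf s$.
\end{proof}

\subsection{Call by Value}

Here the positions are the configurations. For all $g$, the transitions
are
\begin{align*}
  C&\trans{\fl{lam}\,\num g}g\star(v\,\square)\cons\tp
    &&\text{if } C\mapsto^*v\star\tp\\
  C&\trans{\num f\,\fl{enter}\,\num g}g\star(v\,\square)\cons\tp
    &&\text{if } C\mapsto^*v\star(f\,\square)\cons\pi\\
  C&\trans{\num f\,\fl{skip}\,\num g}g\star\pi
    &&\text{if } C\mapsto^*v\star(f\,\square)\cons\pi.
\end{align*}
We redefine the observer as follows.
\begin{align*}
  \mathbf v(p)&\eqdef\Lambda(x,k).p\bigl(\Lambda\_.
    (\fl{enter}.\pr{AnyV}(\Lambda y.x(y,\pr{Top}))+\fl{skip}.\pr{AnyV}(k))\bigr)\\
  \pr{AnyV}(k)&=\pr{Pick}(\Lambda p.k(\mathbf v(p)))\\
  \pr{Top}(x)&=\fl{lam}.\pr{AnyV}(\Lambda y.x(y,\pr{Top}))
\end{align*}
Let $\theta$ send $f$ to $\mathbf v(N_f)$ and $\tp$ to $\pr{Top}$. We
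set $\widehat C\eqdef\tr C\theta$ and
$\Enf(t)\eqdef\widehat{t\star\tp}$.

\begin{thm}
\label{th:nf-cbv}
In the call-by-value $\lambda$-calculus, $t\nf s$ iff
$\Enf(t)\approx\Enf(s)$.
\end{thm}

\begin{proof}
By~\eqref{eq:pick}, we have
$\pr{AnyV}(\tr\pi\theta)\rhd\sum_g\num g\cdot\widehat{g\star\pi}$ for
every $\pi$. Moreover, $\Lambda y.(v^\dagger\theta)(y,\pr{Top})$ is
exactly $\tr{(v\,\square)\cons\tp}\theta$. By Lemma~\ref{lem:op},
$\widehat C$ has only the empty trace if $C$ diverges. It converts to
$\pr{Top}(v^\dagger\theta)$ if $C\mapsto^*v\star\tp$, and to
$(\theta f)(v^\dagger\theta,\tr\pi\theta)$ if
$C\mapsto^*v\star(f\,\square)\cons\pi$. Unfolding $\pr{Top}$ in the
first case and $\theta f$ in the second gives the transitions above, so
we have an implementation. Bisimilarity in this machine is literally
Definition~\ref{def:nf-cbv} with $g$ arbitrary. We conclude with
Lemmas~\ref{lem:fresh} and~\ref{lem:machine}.
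\end{proof}

\section{Applicative Bisimilarity}
\label{sec:app}

We now treat the three languages at once. All terms and contexts below
belong to the language under consideration.

\subsection{Behavioral Equivalences}

A term is \emph{closed} if it has no free variable and no free name. A
\emph{program} has no free variable, and no free name except possibly
$\tp$; without $\mu$, the two notions coincide. An \emph{argument} is a
closed term in call by name, and a closed source value in call by
value. From a program $t$, the machine either diverges or reaches some
$\lambda x.t'\star\tp$. In the latter case we write $t\conv$ and, for
each argument $u$, we define the program
\[
  t\cdot u\eqdef t'\sub{u\cons\tp}{\tp}\sub ux .
\]
The structural substitution is vacuous in the languages without $\mu$.

\begin{defi}
\label{def:app}
Applicative bisimilarity $\ab$ is the largest symmetric relation $\rel$
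on programs such that $t\rel s$ and $t\conv$ imply $s\conv$ and
$t\cdot u\rel s\cdot u$ for all arguments $u$. Closed terms $t$ and $s$
are contextually equivalent, written $t\ctx s$, if $D[t]\conv$ iff
$D[s]\conv$ for every closed context $D$.
\end{defi}

These are the usual definitions~\cite{AO93}. For $\lambda\mu$, the
first is that of Biernacki and Lenglet~\cite{BL14}, as recalled
in~\cite{BBLPPS24}, with the fresh toplevel name of each round renamed
to $\tp$.

\begin{rem}
In~\cite{BBLPPS24}, applicative bisimilarity is transcribed to closures
with de Bruijn indices, because the machines there need them. A closure
represents the program obtained by performing its pending
substitutions, and the environment lookups do not change that program.
To encode a closure, we encode the program it represents.
\end{rem}

We write $t\doteq s$ for $\tr t\equiv\tr s$. By compositionality, this
is a congruence on source terms. By~\eqref{eq:eta} and
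Lemma~\ref{lem:op}, $t\doteq s$ holds whenever
$t\star\alpha\mapsto^*s\star\alpha$ for some $\alpha$ free in neither
term. In particular,
\begin{equation}
\label{eq:beta}
  (\lambda x.t)\,u\doteq t\sub ux
  \qquad\text{(for $u$ a source value, in call by value).}
\end{equation}
Let $\pr{Halt}\eqdef\Lambda\_.\fl{done}.\nil$. For a program $t$,
Lemmas~\ref{lem:op} and~\ref{lem:conv} give
\begin{equation}
\label{eq:halt}
  \Tr(\tr{t\star\tp}\sub{\pr{Halt}}{\tp})=
  \{\varepsilon,\fl{done}\}\text{ if }t\conv,
  \text{ and }\{\varepsilon\}\text{ otherwise.}
\end{equation}
Thus closed terms related by $\doteq$ both converge or both diverge.

We close a program by setting $t^\diamond\eqdef\mu\tp.[\tp]t$ in
$\lambda\mu$, and $t^\diamond\eqdef t$ in the other two languages. In
all cases $\tr{t^\diamond}\equiv\Lambda\tp.\tr{t\star\tp}$. Hence
$t^\diamond\conv$ iff $t\conv$, and $t^\diamond\doteq t$ if $t$ is
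closed.

\begin{lem}
\label{lem:tests}
We have $t\ab s$ iff, for all $n\ge0$ and all closed terms
$u_1,\dots,u_n$,
\[
  (t^\diamond\,u_1\cdots u_n)\conv\iff(s^\diamond\,u_1\cdots u_n)\conv .
\]
\end{lem}

\begin{proof}
We may restrict the $u_i$ to arguments. This matters only in call by
value. There, a convergent $u_i$ is $\doteq$ to its value. A divergent
$u_i$ makes both sides diverge, since the machine has to evaluate it
before it can stop.

If $t$ diverges, so does every $t^\diamond u_1\cdots u_n$. Indeed, its
translation applied to $\pr{Halt}$ converts to $\tr{t^\diamond}(K)$ for
some closed $K$, hence to $\tr{t\star\tp}\sub K\tp$, which has only the
empty trace by Lemma~\ref{lem:op}.

If instead $t\star\tp\mapsto^*\lambda x.t'\star\tp$, then
$t^\diamond\doteq(\lambda x.t')^\diamond$. For an argument $u$, the
machine takes $(\lambda x.t')^\diamond u\star\tp$ to
$(t\cdot u)\star\tp$. Therefore
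\[
  \tr{t^\diamond u}\equiv\Lambda\tp.\tr{(\lambda x.t')^\diamond u\star\tp}
  \equiv\Lambda\tp.\tr{(t\cdot u)\star\tp}\equiv\tr{(t\cdot u)^\diamond}.
\]
The tests of $t\cdot u$ thus have the same outcomes as the tests of $t$
that begin with $u$. It follows by induction on $n$ that bisimilar
programs pass the same tests. It also follows that passing the same
tests satisfies the clause of Definition~\ref{def:app}.
\end{proof}

\subsection{Argument Generation}

The \emph{basis} consists of $\mathbf I\eqdef\lambda x.x$,
$\mathbf K\eqdef\lambda y.\lambda x.y$, and
$\mathbf S\eqdef\lambda y.\lambda z.\lambda x.y\,x\,(z\,x)$. In
$\lambda\mu$, it also contains
\[
  \mathbf{cc}\eqdef\lambda x.\mu\alpha.[\alpha](x\,\pr{throw}_\alpha),
  \qquad\text{where }\pr{throw}_\alpha\eqdef\lambda y.\mu\delta.[\alpha]y .
\]
A \emph{combination} is built from variables and basis elements by
application.

\begin{lem}
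\label{lem:comb}
Every closed term is $\doteq$ to a closed combination.
\end{lem}

\begin{proof}
In $\lambda\mu$, we first eliminate $\mu$ in favor of $\mathbf{cc}$.
Choose a new variable $k_\alpha$ for each name $\alpha$, and define
$t^\flat$ homomorphically, except that
$(\mu\alpha.[\beta]t)^\flat\eqdef
\mathbf{cc}\,(\lambda k_\alpha.k_\beta\,t^\flat)$. Let $\sigma$ replace
each free $k_\alpha$ with $\pr{throw}_\alpha$. We prove
$t^\flat\sigma\doteq t$ by induction on $t$. In the only non-trivial
case, \eqref{eq:beta} and the induction hypothesis give
\[
  (\mu\alpha.[\beta]t)^\flat\sigma
  \doteq\mu\alpha.[\alpha](\pr{throw}_\beta\,(t^\flat\sigma))
  \doteq\mu\alpha.[\alpha]\mu\delta.[\beta]t
\]
with $\delta$ fresh. The last term translates to
$\Lambda\alpha.(\Lambda\delta.\tr t(\beta))(\alpha)$, which converts to
$\tr{\mu\alpha.[\beta]t}$. For closed $t$, we obtain $t^\flat\doteq t$.

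It remains to eliminate the $\lambda$'s outside basis elements, from
the innermost outwards. For a combination $u$, define a combination
$\lambda^*x.u$, with the same free variables as $\lambda x.u$, by
\[
  \lambda^*x.x\eqdef\mathbf I
  \qquad
  \lambda^*x.e\eqdef\mathbf K\,e
  \qquad
  \lambda^*x.(u\,u')\eqdef\mathbf S\,(\lambda^*x.u)\,(\lambda^*x.u'),
\]
where $e$ is a basis element or a variable other than $x$. Then
$\lambda^*x.u\doteq\lambda x.u$ by induction on $u$. We have
$\mathbf K\,e\doteq\lambda x.e$ and
\[
  \mathbf S\,(\lambda x.u)\,(\lambda x.u')
  \doteq\lambda x.(\lambda x.u)\,x\,((\lambda x.u')\,x)
  \doteq\lambda x.u\,u' .
\]
Here~\eqref{eq:beta} is applied only to source values, so the
calculation holds for both strategies.
\end{proof}

\subsection{Translation into \hocore}

Let $\pr{Comb}$ be the generator with one nullary flag for each basis
element $e$, of value $\tr e$, and a binary flag $\fl{app}$ of value
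$\App(x_1,x_2)$. Its trees are the closed combinations $u$, and
$\val(u)=\tr u$. The whole observer is one more equation:
\[
  \pr{Test}(x)=\fl{run}.x(\pr{Halt})+
  \fl{arg}.\pr{Comb}(\Lambda y.\pr{Test}(\App(x,y))).
\]
We set $\Eab(t)\eqdef\pr{Test}(\tr{t^\diamond})$.

\begin{thm}
\label{th:app}
In each of the three languages, programs $t$ and $s$ satisfy $t\ab s$
iff $\Eab(t)\approx\Eab(s)$.
\end{thm}

\begin{proof}
Consider the flag machine whose positions are the closed terms and two
extra positions $\top$ and $\bot$. With $u$ ranging over closed
combinations, its transitions are
\[
  t\trans{\fl{arg}\,\code(u)}t\,u
  \qquad
  t\trans{\fl{run}}\top\ \text{ if }t\conv
  \qquad
  t\trans{\fl{run}}\bot\ \text{ otherwise}
  \qquad
  \top\trans{\fl{done}}\bot .
\]
By Lemma~\ref{lem:gen} and~\eqref{eq:halt}, it is implemented by
$\widehat t\eqdef\pr{Test}(\tr t)$,
$\widehat\top\eqdef\fl{done}.\nil$, and $\widehat\bot\eqdef\nil$. Since
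$\top\not\sim\bot$, we have $t^\diamond\sim s^\diamond$ exactly when
$t^\diamond u_1\cdots u_n$ and $s^\diamond u_1\cdots u_n$ converge for
the same lists of closed combinations. By Lemmas~\ref{lem:comb}
and~\ref{lem:tests}, this means $t\ab s$. We conclude with
Lemma~\ref{lem:machine}.
\end{proof}

\subsection{Contextual Equivalence}

Contexts need no further machine, because a term can receive its
context as an argument. For closed $t$, let
$t^\sharp\eqdef\lambda y.y\,(\lambda\_.t)$ and
$\Ectx(t)\eqdef\Eab(t^\sharp)$.

\begin{thm}
\label{th:ctx}
In each of the three languages, closed terms $t$ and $s$ satisfy
$t\ctx s$ iff $\Ectx(t)\approx\Ectx(s)$.
\end{thm}

\begin{proof}
By Theorem~\ref{th:app} and Lemma~\ref{lem:tests}, the right-hand side
says that $t^\sharp u_1\cdots u_n$ and $s^\sharp u_1\cdots u_n$
converge for the same lists of closed terms. Each such test is a closed
context around $t$ or $s$, so $t\ctx s$ implies it. Conversely, given a
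closed context $D$, let $u\eqdef\lambda z.D[z\,\mathbf I]$ with $z$
fresh. By~\eqref{eq:beta},
\[
  t^\sharp u\doteq u\,(\lambda\_.t)\doteq
  D[(\lambda\_.t)\,\mathbf I]\doteq D[t],
\]
and likewise for $s$. Hence $D[t]\conv$ iff $D[s]\conv$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

Theorems~\ref{th:nf-cbn}, \ref{th:nf-cbv}, \ref{th:app},
and~\ref{th:ctx} establish the nine full abstraction results
of~\cite{BBLPPS24}, with hidden names $a$ and $b$ and finitely many
flags. Each encoding places the compositional translation $\tr t$ in a
fixed context; for normal-form bisimilarity, free variables and names
are read as the fixed processes given by $\theta$. Source binders are
input binders throughout, and each \textsc{Beta} step corresponds to
one marked call.

Nothing in Section~\ref{sec:tail} depends on the source language, so
any flag machine that can be written with tail calls inherits
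Lemma~\ref{lem:machine}. Our encodings still need the surrounding
observer. They therefore leave untouched the conjecture
of~\cite{BBLPPS24} that no fully abstract encoding is compositional in
the strict sense.

\end{document}
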